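\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[bookmarks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Np}{\mathcal{N}_p}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\title{Restricted modules with small rank varieties}
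\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the rank variety of a module for a restricted Lie algebra constrains the $p$-part of its dimension. For a finite group, a variety of codimension $c$ forces divisibility by $p^c$. For the Lie algebra of a reductive group satisfying the standard hypotheses, we prove that it forces divisibility by $p^{\lceil c/2\rceil}$. This holds for every restricted module, whereas earlier bounds of this kind required an action of a maximal torus. For Lie algebras whose restricted nullcone is a vector space, the optimal power is $p^{\lceil c/(p-1)\rceil}$. In general no such bound exists: for all $p$ and $c$, some unipotent restricted Lie algebra has a module whose variety has codimension $c$ and whose dimension is not divisible by $p^2$.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in modular representation theory is that a module which is close to being projective has a dimension highly divisible by the characteristic $p$. For finite groups, the distance from projectivity is measured by the complexity of J.~Alperin and L.~Evens \cite{AE}, or geometrically by the varieties of J.~Carlson \cite{C1}. A theorem of C.~Bessenrodt \cite{Bes} (see also \cite{C2}) makes the principle precise: if a group has $p$-rank $r$ and a module has complexity $r-c$, then $p^c$ divides the dimension of the module. Read backwards, this bounds the size of a variety from below using nothing but a dimension.

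Varieties for restricted Lie algebras were introduced by E.~Friedlander and B.~Parshall \cite{FP} and by J.~C.~Jantzen \cite{J1}, and divisibility has been prominent in this theory as well. A.~Premet \cite{Pr} used the varieties in his proof of the Kac--Weisfeiler conjecture, where the power of $p$ is governed by the $p$-character of the module. V.~Ostrik \cite{Ost}, for quantum groups, and D.~Nakano, B.~Parshall and D.~Vella \cite[\S3]{NPV}, for algebraic groups, related the codimension of a variety to the vanishing of a generic dimension at a root of unity. This was the main tool in their computation of the varieties of induced modules. The method needs a grading by the weights of a maximal torus, which most restricted modules do not possess. To the best of our knowledge, it has remained open whether Bessenrodt's theorem has a counterpart for all restricted modules, even over the Lie algebra of a reductive group.

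The statement cannot be carried over word for word. The Steinberg module for $\mathfrak{sl}_2$ has dimension $p$ while its variety has codimension two, and the examples in \cite{NPV} point to the exponent $c/2$ in place of $c$. The proof does not carry over either. For groups, one passes to an elementary abelian subgroup of maximal rank and finds a shifted subgroup over which the module is free. In a Lie algebra, a subspace avoiding the variety is rarely a subalgebra.

In this article we answer the question both for reductive Lie algebras and in general. For the Lie algebra of a reductive group satisfying the standard hypotheses, which include $GL_n$ in every characteristic, the exponent $\lceil c/2\rceil$ is valid for all restricted modules. If the restricted nullcone of a Lie algebra is a vector space, the exponent $\lceil c/(p-1)\rceil$ is valid, and it is optimal for this class. With no hypothesis on the Lie algebra, the only possible conclusion is that $p$ divides the dimension, however large $c$ may be. In particular, Bessenrodt's theorem has no analogue for arbitrary finite group schemes, even unipotent ones.

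Several ideas in the proofs come from earlier work. In the reductive case, a class in the Grothendieck group of the flag variety takes the place of the missing grading. We rescale its Hilbert polynomial by $p$ as R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin do in \cite[\S6.2]{BMR}, and we control denominators by the cyclotomic argument of \cite{Ost,NPV}. The use of hypersurface rings to describe varieties is borrowed from commutative algebra \cite{AB}. In the general case we use the vector bundles attached to a module in \cite{FPe,BP}, and a dictionary between modules and sheaves like that of M.~Van den Bergh \cite{VdB}. Our examples resemble the modules of S.~Dutta, M.~Hochster and J.~McLaughlin \cite{DHM}, and we obtain them by localization in $K$-theory, following the strategy of P.~Roberts and V.~Srinivas \cite{RS}.

The background on varieties, reductive groups and flag varieties is collected in \S\ref{S:prelim}. The three main theorems appear in \S\ref{S:main} and their proofs occupy \S\ref{S:proofs}. In \S\ref{S:appl} we deduce a lower bound for the complexity, show that it is attained, and give an application to matrices of forms. The cases that our methods do not reach are discussed in \S\ref{S:ques}.

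\section{Preliminaries}\label{S:prelim}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $\nu_p$ is the $p$-adic valuation. We refer to \cite{J2,J3} for algebraic groups and to \cite{Ful} for intersection theory.

\subsection{Rank varieties}

Let $\g$ be a finite dimensional restricted Lie algebra over $k$, with enveloping algebra $U(\g)$ and restricted enveloping algebra $u(\g)$. A restricted $\g$-module means a finite dimensional $u(\g)$-module. We call $\g$ unipotent if a power of its $p$-map is zero. The restricted nullcone is
\[
\Np(\g)=\{x\in\g\mid x^{[p]}=0\}.
\]
We say that a nilpotent operator $x$ acts freely on $M$ if all of its Jordan blocks have size $p$. The rank variety of a restricted module $M$ is
\[
V_\g(M)=\{0\}\cup\{x\in\Np(\g)\mid x\text{ does not act freely on }M\}.
\]
It is a closed cone whose dimension is the complexity of $M$ \cite{FP,J1,SFB}. By its \emph{codimension} we always mean $\dim\Np(\g)-\dim V_\g(M)$.

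\subsection{Reductive groups}\label{S:red}

A connected reductive group $G$ over $k$ satisfies the \emph{standard hypotheses} if its derived group is simply connected, $p$ is good for $G$, and $\g=\operatorname{Lie}(G)$ has a non-degenerate $G$-invariant symmetric bilinear form. We assume this whenever $G$ is mentioned.

Let $T$ be a maximal torus, with Lie algebra $\mathfrak t$, character group $X$ and Weyl group $W$. Fix a system of positive roots, and let $N$ be their number. Let $B\supseteq T$ be the Borel subgroup of the negative roots, and $\mathfrak u$ the Lie algebra of its unipotent radical. Choose $\rho\in X$ with $\langle\rho,\alpha^\vee\rangle=1$ for all simple $\alpha$. For $\lambda\in X$ put
\[
N_\lambda=\#\{\alpha>0\mid p\text{ divides }\langle\lambda+\rho,\alpha^\vee\rangle\}.
\]
A root system and its dual have the same number of roots of each height. So $N_0$ is also the number of positive roots of height divisible by $p$. A set $J$ of simple roots determines a subgroup $W_J\subseteq W$ and a parabolic subgroup $P_J\supseteq B$.

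\begin{thm}\label{T:standard}\
\begin{enumerate}
\item[(i)] \cite[II.3.15]{J2} Every simple restricted $\g$-module is the restriction of a $G$-module.
\item[(ii)] \cite[2.8, 10.11]{J3} There are finitely many nilpotent orbits in $\g$. The fibre of the Springer map $G\times^B\mathfrak u\to\g$ over a point of a nilpotent orbit $\Omega$ has dimension $N-\frac12\dim\Omega$.
\item[(iii)] \cite[Theorem 6.2.1]{NPV} For dominant $\lambda$, the variety of the induced module $H^0(\lambda)$ has dimension $2(N-N_\lambda)$. In particular, $\dim\Np(\g)=2(N-N_0)$.
\item[(iv)] \cite[Theorem 3.14]{St} The centralizer in $G$ of an element of $\mathfrak t$ is connected. As $p$ is good, it is a Levi subgroup.
\end{enumerate}
\end{thm}

\begin{lem}\label{L:weights}\
\begin{enumerate}
\item[(i)] There are a homomorphism $\gamma:X\to\Z$ and a positive integer $m$ prime to $p$ such that $\gamma(\alpha)=m\hgt(\alpha)$ for every root $\alpha$.
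\item[(ii)] Every $W$-orbit in $X/pX$ contains a coset $\mu+pX$ whose stabilizer is $W_J$ for some $J$, with $\langle\mu,\alpha^\vee\rangle=0$ for all $\alpha\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
The differentials of the simple coroots are linearly independent in $\mathfrak t$, since the derived group is simply connected. The invariant form identifies $\mathfrak t$ with $\mathfrak t^*\supseteq X/pX$, and takes these elements to non-zero multiples of the simple roots. Hence the simple roots are linearly independent in $X/pX$, and (i) follows. By Theorem \ref{T:standard}(iv), every orbit contains a coset $\mu+pX$ with stabilizer of the form $W_J$. Then $p$ divides $\langle\mu,\alpha^\vee\rangle$ for $\alpha\in J$. Subtracting suitable multiples of $p$ times the fundamental weights from $\mu$ gives (ii).
\end{proof}

Let $I$ be the augmentation ideal of the group ring $\Z[X]$, and let $\psi$ be the ring endomorphism with $\psi(e^\nu)=e^{p\nu}$. Put $\Alt=\sum_{w\in W}\sgn(w)w$ and $\Alt_J=\sum_{w\in W_J}\sgn(w)w$. We have $\Alt(e^\rho)=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})$. By Weyl's formulas, $\Alt(e^\lambda)/\Alt(e^\rho)$ is an element of $\Z[X]$ with augmentation
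\[
D(\lambda)=\prod_{\alpha>0}\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}.
\]

\subsection{Flag varieties}

For a smooth variety $Y$, let $K(Y)$ be its Grothendieck ring and let $\ch_i:K(Y)\to CH^i(Y)\otimes\mathbb Q$ be the components of the Chern character. Let $\B=G/B$, and let $\LL(\nu)$ be the line bundle of weight $\nu$. We write $a\mapsto\overline a$ for the ring homomorphism $\Z[X]\to K(\B)$ with $e^\nu\mapsto[\LL(\nu)]$. Let $\pi:\B\to G/P_J$ be the projection. For $\nu\in X$ and $w\in W_J$ we have \cite[II.5]{J2}
\begin{equation}\label{Eq:bott}
\chi(\B,\LL(\nu-\rho))=D(\nu),\qquad \pi_*[\LL(w\nu-\rho)]=\sgn(w)\,\pi_*[\LL(\nu-\rho)].
\end{equation}
The structure sheaves of the Schubert varieties form a basis of $K(G/P_J)$. Let $K_{\le d}(G/P_J)$ be the span of those of dimension at most $d$.

\begin{lem}\label{L:flag}\
\begin{enumerate}
\item[(i)] A class $y$ lies in $K_{\le d}(G/P_J)$ if and only if $\ch_i(y)=0$ for all $i<\dim G/P_J-d$. In particular, this subgroup is an ideal, and it contains $y$ whenever it contains a non-zero multiple of $y$.
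\item[(ii)] We have $\pi_*K_{\le d}(\B)=K_{\le d}(G/P_J)$.
\item[(iii)] If $y\in K_{\le d}(\B)$, then $ty=\overline a$ for some $a\in I^{N-d}$ and some integer $t$ prime to $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The lowest term of the Chern character of the structure sheaf of a subvariety is its cycle class, and the Schubert cycles form a basis of the Chow group. This gives (i). Each Schubert variety in $G/P_J$ is the birational image of one in $\B$, so (ii) follows by induction on $d$.

Under the standard hypotheses, $p$ is not a torsion prime for $G$. By Demazure's theorem \cite{D1,D2}, the products of $N-d$ first Chern classes of the $\LL(\nu)$ therefore span a subgroup of finite index prime to $p$ in $CH^{N-d}(\B)\cong K_{\le d}(\B)/K_{\le d-1}(\B)$. These products are the lowest terms of the images of the elements $\prod_{i=1}^{N-d}(e^{\nu_i}-1)$. Now (iii) follows by induction on $d$.
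\end{proof}

\section{Main results}\label{S:main}

We begin with the reductive case. For a restricted module $M$ over $\g=\operatorname{Lie}(G)$, put
\[
\delta(M)=\max_\Omega\Big(\dim\big(V_\g(M)\cap\Omega\big)-\tfrac12\dim\Omega\Big),
\]
where $\Omega$ runs over the nilpotent orbits meeting $V_\g(M)$. This is an integer, and $0\le\delta(M)\le\frac12\dim V_\g(M)$.

\begin{thm}\label{T:main1}
Let $\g$ be the Lie algebra of a reductive group satisfying the standard hypotheses, and let $M$ be any restricted $\g$-module. Then
\[
\nu_p(\dim M)\ \ge\ \tfrac12\dim\Np(\g)-\delta(M).
\]
In particular, if $V_\g(M)$ has codimension $c$, then $p^{\lceil c/2\rceil}$ divides $\dim M$.
\end{thm}

\begin{thm}\label{T:main2}
Let $\g$ be a restricted Lie algebra such that $\Np(\g)$ is a linear subspace of $\g$, and let $M$ be a restricted module whose variety has codimension $c$. Then
\[
\nu_p(\dim M)\ \ge\ \lceil c/(p-1)\rceil.
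\]
For every $p$ and every $c\ge1$, equality holds for some such $\g$ and $M$ with $\g$ unipotent.
\end{thm}

\begin{thm}\label{T:main3}
For every prime $p$ and every $c\ge1$, there are a unipotent restricted Lie algebra $\g$ with irreducible restricted nullcone, and a restricted $\g$-module $M$, such that $V_\g(M)$ has codimension $c$ and $p^2$ does not divide $\dim M$.
\end{thm}

\begin{rem}
If $c\ge1$, then some element acts freely on $M$, so $p$ divides $\dim M$. Theorem \ref{T:main3} says that this trivial observation is the best general statement. Theorem \ref{T:main2} shows that, for $p\ge5$, the exponent $\lceil c/2\rceil$ already fails for some Lie algebras whose restricted nullcone is a vector space.
\end{rem}

\section{Proof of the main results}\label{S:proofs}

Theorem \ref{T:main1} is proved in \S\ref{S:proof1}, and Theorems \ref{T:main2} and \ref{T:main3} are proved together in \S\ref{S:proof2}. The two subsections are independent. The second depends on the following two results from the literature.

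\begin{thm}[{\cite[Lemma 4.7.1]{Kr}, \cite[Theorem 2.1, Corollary 2.3]{Th}}]\label{T:thomason}
Let $\mathcal T$ and $\mathcal P$ be strictly full triangulated subcategories of an essentially small triangulated category $\mathcal D$, with $\mathcal P$ thick. Suppose that every morphism from an object of $\mathcal P$ to an object of $\mathcal T$ factors through an object of $\mathcal T\cap\mathcal P$. Then the functor $\mathcal T/(\mathcal T\cap\mathcal P)\to\mathcal D/\mathcal P$ is fully faithful. If, moreover, its image generates $\mathcal D/\mathcal P$ as a thick subcategory, then it induces an injection of Grothendieck groups.
\end{thm}

\begin{thm}[{\cite{BF}, \cite[Ch.~1, Proposition 7.1; Ch.~2, Theorem 4.1]{PP}}]\label{T:koszul}
A Veronese subring $R=\bigoplus_{j\ge0} R_j$ of a polynomial ring is a Koszul algebra. Consequently, put $L=R_1^*$ and regard $R_j^*$ as a subspace of $L^{\otimes j}$. Then, for each $m\ge2$, the subspaces
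\[
Q_j=L^{\otimes(j-1)}\otimes R_2^*\otimes L^{\otimes(m-j-1)}\qquad(1\le j\le m-1)
\]
have intersection $R_m^*$, and some basis of $L^{\otimes m}$ contains a basis of each of them.
\end{thm}

\subsection{The reductive case}\label{S:proof1}

We first show that a point outside the rank variety gives a hypersurface ring over which the module has finite projective dimension.

\begin{lem}\label{L:hyper}
Let $\mathfrak n$ be a unipotent restricted Lie algebra, $M$ a restricted $\mathfrak n$-module, and $x\in\mathfrak n\setminus V_{\mathfrak n}(M)$. Let $z=x^p-x^{[p]}$, a central element of $U(\mathfrak n)$. Then the projective dimension of $M$ over $U(\mathfrak n)/(z)$ is less than $\dim\mathfrak n$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the restricted subalgebra generated by $x$, and let $r=\dim\mathfrak a$. It is abelian, with basis $x_0=x$, $x_1=x^{[p]},\ldots,x_{r-1}=x^{[p]^{r-1}}$. The relative standard complex
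\[
U(\mathfrak n)\otimes_{U(\mathfrak a)}\big(\Lambda^i(\mathfrak n/\mathfrak a)\otimes M\big)\qquad(0\le i\le\dim\mathfrak n-r)
\]
is a resolution of $M$. Indeed, for $M=k$ its associated graded complex is the Koszul complex of $\mathfrak n/\mathfrak a$, and the general case is obtained by tensoring with $M$.

The restricted $\mathfrak a$-module $M_i=\Lambda^i(\mathfrak n/\mathfrak a)\otimes M$ is killed by $z$. So the $i$th term of the resolution is induced from $U(\mathfrak a)/(z)$ to $U(\mathfrak n)/(z)$, and the second ring is free over the first. It suffices to show that $M_i$ has projective dimension at most $r-1$ over $U(\mathfrak a)/(z)$. If $r=1$, this ring is $u(\mathfrak a)=k[x]/(x^p)$. Then $M$ is free over it by hypothesis, and so is the tensor product $M_i$. If $r\ge2$, then $z=x_0^p-x_1$, and the ring is a polynomial ring in $r-1$ variables.
\end{proof}

Now let $M$ be a restricted module for $\g=\operatorname{Lie}(G)$, and write $\delta=\delta(M)$. By Theorem \ref{T:standard}(i), there is a $G$-module $M'$ having the same composition factors as $M$ over $\g$. Let $f\in\Z[X]$ be the character of $M'$, and put
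\[
A=f\cdot\Alt(e^\rho)=\sum_{\xi\in X/pX}A_\xi,
\]
where $A_\xi$ is the part of $A$ supported on the coset $\xi$. The variety of $M'$ may be much larger than that of $M$. Nevertheless, $A$ retains the following information about $V_\g(M)$.

\begin{prop}\label{P:class}
For every $\xi\in X/pX$ we have $\overline{A_\xi}\in K_{\le\delta}(\B)$.
\end{prop}

\begin{proof}
Let $E=G\times^T\mathfrak u$. A point $[g,u]$ of $E$ determines the subalgebras $\Ad(g)\mathfrak t$ and $\Ad(g)\mathfrak u$, and the element $x=\Ad(g)u$ of the latter. Let $\mathcal U$ be the bundle of restricted Lie algebras on $E$ with fibres $\Ad(g)\mathfrak u$, so that $x$ is a section of $\mathcal U$. Let $\mathcal M=M\otimes\OO_E$. The tori $\Ad(g)\mathfrak t$ are canonically isomorphic to $\mathfrak t$. Their weights grade $\mathcal U$ and $\mathcal M$ by $X/pX$, compatibly with the action of $\mathcal U$ on $\mathcal M$. Define
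\[
\kappa_\xi=\sum_i(-1)^i\big[(\Lambda^i\mathcal U\otimes\mathcal M)_\xi\big]\in K(E).
\]

These classes are additive in $M$, so we may compute them with $M'$. The $G$-action identifies $M'\otimes\OO_E$ with the pullback of $\bigoplus_\nu M'_\nu\otimes\LL(\nu)$, where the summand indexed by $\nu$ has degree $\nu+pX$. Similarly, $\mathcal U$ is the pullback of $\bigoplus_{\alpha>0}\LL(-\alpha)$. Since $f\prod_{\alpha>0}(1-e^{-\alpha})=e^{-\rho}A$, we conclude that
\begin{equation}\label{Eq:kappa}
\kappa_{\xi-\rho}\text{ is the pullback to $E$ of }[\LL(-\rho)]\cdot\overline{A_\xi}.
\end{equation}

Let $E^\circ$ be the open subset of $E$ on which $x\notin V_\g(M)$, and write $\OO=\OO_{E^\circ}$. We claim that every $\kappa_\xi$ vanishes in $K(E^\circ)$. Let $U$ be the enveloping algebra of $\mathcal U$ over $\OO$. Let $z=x^p-x^{[p]}$ and $\overline U=U/(z)$. Locally we may write $x=\sum r_\alpha e_\alpha$ with $e_\alpha$ root vectors, and then $z=\sum r_\alpha^pe_\alpha^p$. Thus $z$ is homogeneous of degree zero for the grading by $X/pX$, although $x$ is not. Since $x$ vanishes nowhere on $E^\circ$, the Poincar\'e--Birkhoff--Witt theorem shows that $z$ is a non-zero-divisor and that $\overline U$ is flat over $\OO$.

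Consider the graded coherent sheaves $\mathcal T_i=\Tor_i^{\overline U}(\OO,\mathcal M)$. Locally they are the homology of $\OO\otimes_{\overline U}F_\bullet$, where $F_\bullet$ is a resolution of $\mathcal M$ by free $\overline U$-modules of finite rank. Both $\overline U$ and $\mathcal M$ are flat over $\OO$, so $F_\bullet$ remains a resolution on each fibre. By Lemma \ref{L:hyper}, the fibres of $\OO\otimes_{\overline U}F_\bullet$ at closed points have no homology in degrees $i\ge N$. By Nakayama's lemma, $\mathcal T_i=0$ for $i\ge N$.

As $z$ acts by zero on $\OO$, the sheaf $\Tor^U_j(\OO,\overline U)$ is $\OO$ for $j=0,1$ and is zero otherwise. Change of rings therefore gives a long exact sequence
\[
\cdots\to\mathcal T_{i-1}\to\Tor_i^U(\OO,\mathcal M)\to\mathcal T_i\to\mathcal T_{i-2}\to\cdots.
\]
It has finitely many non-zero terms, and its maps preserve degrees because $z$ has degree zero. Hence $\sum_i(-1)^i[\Tor_i^U(\OO,\mathcal M)_\xi]=0$ in $K(E^\circ)$. These Tor sheaves are the homology of the Chevalley--Eilenberg complex $\Lambda^\bullet\mathcal U\otimes\mathcal M$, so the claim follows.

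By Theorem \ref{T:standard}(ii), the inverse image of $V_\g(M)$ in the $2N$-dimensional variety $G\times^B\mathfrak u$ has dimension $N+\delta$. The map $E\to G\times^B\mathfrak u$ is an affine space bundle, so $E\setminus E^\circ$ has codimension $N-\delta$ in $E$. Homotopy invariance and the localization sequence give
\[
CH^i(\B)\cong CH^i(E)\cong CH^i(E^\circ)\qquad\text{for }i<N-\delta.
\]
By the claim and \eqref{Eq:kappa}, the Chern character of $[\LL(-\rho)]\cdot\overline{A_\xi}$ vanishes in these degrees. Lemma \ref{L:flag}(i) completes the proof.
\end{proof}

The next lemma turns this geometric statement into divisibility. The parabolic subgroup is there to avoid dividing by $|W_J|$, which may be a multiple of $p$.

\begin{lem}\label{L:divide}
Let $\mu\in X$ satisfy $\langle\mu,\alpha^\vee\rangle=0$ for all $\alpha\in J$. For $a=\sum a_\nu e^\nu\in\Z[X]$ put
\[
\phi(a)=\sum_\nu a_\nu D(\mu+p\nu).
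\]
If $\overline{\Alt_J(a)}\in K_{\le d}(\B)$, where $0\le d\le N$, then $\nu_p(\phi(a))\ge N-N_0-d$.
\end{lem}

\begin{proof}
Let $\tau(y)=\pi_*(y\cdot[\LL(-\rho)])$ for $y\in K(\B)$. We first show that $\phi(a)$ is determined by $\tau(\overline a)$, and linearly so. Consider the polynomial $h_a(s)=\sum a_\nu D(s\mu+\nu)$. Since $D$ is homogeneous of degree $N$, we have $\phi(a)=p^Nh_a(1/p)$. For integers $s$, the bundle $\LL(s\mu)$ is the pullback of a line bundle $\LL_J(s\mu)$ on $G/P_J$. By \eqref{Eq:bott} and the projection formula,
\[
h_a(s)=\chi\big(G/P_J,\ \tau(\overline a)\cdot[\LL_J(s\mu)]\big).
\]
A polynomial is determined by its values at the integers, so the assertion follows.

By \eqref{Eq:bott} again, $|W_J|\,\tau(\overline a)=\tau\big(\overline{\Alt_J(a)}\big)$. Parts (i) and (ii) of Lemma \ref{L:flag} show that $\tau(\overline a)\in K_{\le d}(G/P_J)$, and then that $\tau(\overline a)=\tau(y)$ for some $y\in K_{\le d}(\B)$. By part (iii), $ty=\overline{a'}$ with $a'\in I^{N-d}$ and $t$ prime to $p$. Then $t\phi(a)=\phi(a')$. So we may assume that $a\in I^{N-d}$.

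The integer $\phi(a)$ is the augmentation of the element $b=\Alt(e^\mu\psi(a))/\Alt(e^\rho)$ of $\Z[X]$. Take $\gamma$ and $m$ as in Lemma \ref{L:weights}(i), and apply the homomorphism $\Z[X]\to\Z[q^{\pm1}]$ given by $e^\nu\mapsto q^{\gamma(\nu)}$. The set $\psi(I)$ is stable under $W$ and maps into the ideal $(q^p-1)$. So the image of the numerator of $b$ is divisible by $(q^p-1)^{N-d}$. The image of the denominator is
\[
q^{\gamma(\rho)}\prod_{\alpha>0}\big(1-q^{-m\hgt(\alpha)}\big),
\]
in which the cyclotomic polynomial $1+q+\cdots+q^{p-1}$ has multiplicity exactly $N_0$. Hence this polynomial divides the image of $b$ at least $N-d-N_0$ times in $\Z[q^{\pm1}]$. Now put $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main1}]
Choose one pair $(\mu,J)$ as in Lemma \ref{L:weights}(ii) for each $W$-orbit in $X/pX$, and write $A_{\mu+pX}=e^\mu\psi(b_\mu)$. Since $\ch_i\big(\overline{\psi(b_\mu)}\big)=p^i\ch_i(\overline{b_\mu})$, Proposition \ref{P:class} and Lemma \ref{L:flag}(i) give $\overline{b_\mu}\in K_{\le\delta}(\B)$.

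The element $A$ is anti-invariant under $W$, and $W_J$ fixes $\mu$. Hence $b_\mu$ is anti-invariant under $W_J$. A weight with non-trivial stabilizer in $W_J$ is fixed by a reflection of $W_J$, so it has coefficient zero in $b_\mu$. Therefore $b_\mu=\Alt_J(a_\mu)$ for some $a_\mu=\sum_\nu a_{\mu,\nu}e^\nu\in\Z[X]$. As $W_J$ is the full stabilizer of $\mu+pX$, we obtain
\[
A=\sum_\mu\Alt\big(e^\mu\psi(a_\mu)\big).
\]
Dividing by $\Alt(e^\rho)$ and taking augmentations gives
\[
\dim M=\sum_\mu\sum_\nu a_{\mu,\nu}D(\mu+p\nu).
\]
By Lemma \ref{L:divide}, each inner sum has valuation at least $N-N_0-\delta$. This number is $\frac12\dim\Np(\g)-\delta$ by Theorem \ref{T:standard}(iii). It is an integer, and it is at least $c/2$ because $\delta\le\frac12\dim V_\g(M)$.
\end{proof}

\subsection{The general case}\label{S:proof2}

Fix integers $c\ge2$ and $d\ge1$. Let $Y=\mathbb P^{c-1}$, $\HH=\OO_Y(d)$, and
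\[
\sigma=1+[\HH^{-1}]+\cdots+[\HH^{1-p}]\in K(Y).
\]
Let $R_j=H^0(Y,\HH^j)$, $L_j=R_j^*$ and $L=L_1$. Let $C\subseteq L$ be the affine cone over the Veronese embedding of $Y$. It is irreducible of dimension $c$, and $L_j\subseteq L^{\otimes j}$ is spanned by the tensors $x^{\otimes j}$ with $x\in C$. Define $\Gamma$ to be the quotient of the tensor algebra of $L$ by the ideal generated by $L_p$. Thus the defining relations of $\Gamma$ are $x^p=0$ for $x\in C$. Let $\mathcal A$ be the category of finite dimensional nilpotent $\Gamma$-modules, that is, those killed by all elements of large degree. We look for modules in $\mathcal A$ of prescribed dimension modulo $p^c$ on which every non-zero $x\in C$ acts freely.

We have $\Gamma=u(\mathfrak f)$, where $\mathfrak f$ is the graded restricted Lie algebra generated by $\mathfrak f_1=L$ subject to $x^{[p]}=0$ for $x\in C$. For $m\ge p$, the quotient $\mathfrak h_m=\mathfrak f/\mathfrak f_{>m}$ is finite dimensional and unipotent. Every restricted $\mathfrak h_m$-module lies in $\mathcal A$, and every object of $\mathcal A$ is a restricted $\mathfrak h_m$-module for large $m$.

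Put $n(2j)=pj$ and $n(2j+1)=pj+1$. The proof of the next lemma shows that $\Gamma$ is $p$-Koszul in the sense of R.~Berger \cite{Ber}.

\begin{lem}\label{L:ext}
For all $i\ge0$ we have $\dim\Ext^i_{\mathcal A}(k,k)=\dim R_{n(i)}$.
\end{lem}

\begin{proof}
The inclusions $L_{n(i)}\subseteq L^{\otimes(n(i)-n(i-1))}\otimes L_{n(i-1)}$ define a complex
\begin{equation}\label{Eq:koszul}
\cdots\to\Gamma\otimes L_{n(2)}\to\Gamma\otimes L_{n(1)}\to\Gamma\otimes L_{n(0)}.
\end{equation}
We show that it is exact in each internal degree $m\ge1$. Take a basis of $L^{\otimes m}$ as in Theorem \ref{T:koszul} (any basis if $m=1$). The term $\Gamma_{m-a}\otimes L_a$ is a subquotient of $L^{\otimes m}$ formed from the $Q_j$ by sums and intersections. So it has a basis consisting of some of the chosen vectors, and the complex splits into one summand for each basis vector $v$.

Divide $\{1,\ldots,m\}$ into intervals by putting $j$ and $j+1$ in the same interval exactly when $v\in Q_j$. Let $\ell\ge1$ be the size of the last interval. Then $v$ contributes to $\Gamma_{m-a}\otimes L_a$ if and only if $a\le\ell$ and $\{1,\ldots,m-a\}$ does not contain $p$ elements of one interval. If an interval other than the last has size at least $p$, then $v$ never contributes. Otherwise the condition reads $\ell-p<a\le\ell$. Exactly two of the numbers $n(i)$ satisfy this, they have consecutive indices, and the differential between the two terms sends $v$ to $v$. So every summand is exact.

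Thus \eqref{Eq:koszul} is a minimal free resolution of $k$. The algebra $\Gamma$ is isomorphic to its opposite, so the graded dual of \eqref{Eq:koszul} gives a minimal injective resolution of $k$ among the modules that are unions of objects of $\mathcal A$. Such a resolution computes $\Ext_{\mathcal A}^*(k,k)$.
\end{proof}

Let $\widetilde Y$ be the relative spectrum over $Y$ of $\OO_Y\oplus\HH^{-1}\oplus\cdots\oplus\HH^{1-p}$, where products of total degree at least $p$ are zero. This is a thickening of $Y$ with a flat retraction $r:\widetilde Y\to Y$. A coherent sheaf on $\widetilde Y$ is a coherent sheaf $\mathcal E$ on $Y$ with a map $\theta:\mathcal E\to\mathcal E\otimes\HH$ such that $\theta^p=0$. We regard sheaves on $Y$ as sheaves on $\widetilde Y$ with $\theta=0$.

The action of $L$ on $M\in\mathcal A$ is an element of $\operatorname{End}(M)\otimes R_1$. It makes $M\otimes\OO_Y$ into a sheaf $\Phi(M)$ on $\widetilde Y$, on whose fibre at the point $[x]$ the map $\theta$ is the action of $x\in C$. Hence $\Phi(M)$ is locally free on $\widetilde Y$ if and only if every non-zero $x\in C$ acts freely on $M$. The functor $\Phi$ is exact, and $\Phi(k)=\OO_Y$. Let $\mathcal D=D^b(\operatorname{coh}\widetilde Y)$.

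\begin{lem}\label{L:ff}
The functor $\Phi:D^b(\mathcal A)\to\mathcal D$ is fully faithful.
\end{lem}

\begin{proof}
Since $H^0(Y,\OO_Y)=k$ and $H^1(Y,\OO_Y)=0$, the functor $\Phi$ identifies $\mathcal A$ with a full subcategory of $\operatorname{coh}\widetilde Y$ closed under extensions. So $\Phi$ is bijective on $\Hom$ and on $\Ext^1$. It is then injective on $\Ext^2$. Indeed, a class in $\Ext^2_{\mathcal A}(M,M')$ is the splice of a sequence $0\to M_1\to M_0\to M\to0$ with some $\beta\in\Ext^1_{\mathcal A}(M_1,M')$, and it vanishes, in either category, exactly when $\beta$ comes from $\Ext^1(M_0,M')$.

The sheaf $\OO_Y$ has the locally free resolution
\begin{equation}\label{Eq:res}
\cdots\to r^*\HH^{-n(2)}\to r^*\HH^{-n(1)}\to r^*\HH^{-n(0)},
\end{equation}
with maps alternately $\theta$ and $\theta^{p-1}$. The bundles $\HH^j$ with $j\ge0$ have no higher cohomology, so $\Ext^i_{\widetilde Y}(\OO_Y,\OO_Y)=R_{n(i)}$. An element of $\Ext^2=R_p$ lifts to the chain map of \eqref{Eq:res} given by multiplication by that section. Since $R_pR_j=R_{p+j}$, the Yoneda algebra is generated in degrees one and two.

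By Lemma \ref{L:ext}, the ring homomorphism $\Ext^*_{\mathcal A}(k,k)\to\Ext^*_{\widetilde Y}(\OO_Y,\OO_Y)$ has source and target of the same dimension in each degree. It is injective, hence bijective, in degrees at most two. So it is surjective, and hence bijective, in all degrees. As $k$ generates $D^b(\mathcal A)$, the lemma follows.
\end{proof}

\begin{prop}\label{P:exist}
Let $s$ be an integer lying in the ideal $\sigma K(Y)$. Then there is $M\in\mathcal A$ such that $\dim M\equiv s\pmod{p^c}$ and every non-zero $x\in C$ acts freely on $M$.
\end{prop}

\begin{proof}
Let $\mathcal T\subseteq\mathcal D$ be the essential image of $D^b(\mathcal A)$, and let $\mathcal P$ be the subcategory of perfect complexes. By Lemma \ref{L:ff}, $\mathcal T$ is triangulated, and the Euler characteristic identifies $K_0(\mathcal T)$ with $\Z$.

A bounded complex $Z$ over $\mathcal A$ is a complex of $u(\mathfrak h_m)$-modules for some $m$. Truncating a free resolution gives, for every large $j$, a triangle
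\begin{equation}\label{Eq:triangle}
F\to Z\to M[j]\to F[1],
\end{equation}
where $F$ is a bounded complex of free $u(\mathfrak h_m)$-modules of finite rank and $M\in\mathcal A$. By the Poincar\'e--Birkhoff--Witt theorem, every non-zero $x\in C$ acts freely on $u(\mathfrak h_m)$. So $\Phi(F)\in\mathcal T\cap\mathcal P$.

We check the two hypotheses of Theorem \ref{T:thomason}. Given $P\in\mathcal P$, there is $j_0$ such that $\Hom(P,\mathcal E[j])=0$ for all $j\ge j_0$ and all coherent sheaves $\mathcal E$. By \eqref{Eq:triangle}, every morphism $P\to\Phi(Z)$ therefore factors through some $\Phi(F)$. Next, twists of the exact sequence
\[
0\to\HH^{-p}\to r^*\HH^{-1}\to\OO_{\widetilde Y}\to\OO_Y\to0
\]
show that $\HH^{pj}\cong\OO_Y[2j]$ in $\mathcal D/\mathcal P$ for all $j\in\Z$. The powers of the ample bundle $\HH^p$ generate $D^b(\operatorname{coh}Y)$ as a thick subcategory \cite[Theorem 4]{Orl}, and every coherent sheaf on $\widetilde Y$ has a finite filtration by sheaves on $Y$. So $\OO_Y$ generates $\mathcal D/\mathcal P$ as a thick subcategory. We conclude that
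\[
K_0\big(\mathcal T/(\mathcal T\cap\mathcal P)\big)\longrightarrow K_0(\mathcal D/\mathcal P)
\]
is injective.

If $\mathcal E$ is a vector bundle on $Y$, then $r^*\mathcal E$ is perfect and has a filtration with quotients $\mathcal E\otimes\HH^{-i}$ for $0\le i<p$. Hence the natural map $K(Y)\to K_0(\mathcal D/\mathcal P)$ kills $\sigma K(Y)$. Thus $s[\OO_Y]$ vanishes in $K_0(\mathcal D/\mathcal P)$, and so in $K_0(\mathcal T/(\mathcal T\cap\mathcal P))$. The latter group is the cokernel of $K_0(\mathcal T\cap\mathcal P)\to K_0(\mathcal T)$, and every element of the Grothendieck group of a triangulated category is the class of an object. So there is a bounded complex $Z$ over $\mathcal A$ with Euler characteristic $s$ such that $\Phi(Z)$ is perfect.

Apply \eqref{Eq:triangle} to this $Z$ with $j$ even. Then $\dim M\equiv s$ modulo $\dim u(\mathfrak h_m)$, which is a multiple of $p^c$ because $\dim L\ge c$. Moreover, $\Phi(M)$ is perfect and is flat over $Y$. Its restriction to a fibre of $r$ therefore has finite projective dimension over $k[t]/(t^p)$, and so is free.
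\end{proof}

It remains to find a Lie algebra whose restricted nullcone is no larger than we want. A central extension achieves this.

\begin{lem}\label{L:central}
Let $M\in\mathcal A$ be a non-zero module on which every non-zero $x\in C$ acts freely. Then $M$ is a restricted module for a unipotent restricted Lie algebra $\g$ such that $\Np(\g)$ is irreducible and $V_\g(M)$ has codimension $c$. If $d=1$, then $\Np(\g)$ is a linear subspace.
\end{lem}

\begin{proof}
Choose $m\ge p$ such that $M$ is a module for $\mathfrak h=\mathfrak h_m$. Choose a vector space $\mathfrak z$ and a $p$-semilinear map $\varphi:\mathfrak h\to\mathfrak z$ with kernel $L$. Let $\g=\mathfrak h\oplus\mathfrak z$ as a Lie algebra, with $\mathfrak z$ central, and put
\[
(a,z)^{[p]}=\big(a^{[p]},\varphi(a)\big).
\]
This differs from a $p$-map by a $p$-semilinear map into the centre, so it is again a $p$-map. The algebra $\g$ is unipotent, and it acts on $M$ through the restricted homomorphism $\g\to\mathfrak h$.

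We have $(a,z)^{[p]}=0$ if and only if $a\in L$ and $a^{[p]}=0$. For $a\in L$, the second condition says that $a^{\otimes p}\in L_p$. Equivalently, every form of degree $p$ vanishing on $C$ vanishes at $a$. Since $C$ is cut out by quadrics, this means that $a\in C$. Therefore
\[
\Np(\g)=C\times\mathfrak z\qquad\text{and}\qquad V_\g(M)=\{0\}\times\mathfrak z.
\]
Finally, $C=L$ when $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
We may assume that $c\ge1$. Let $e=\lceil c/(p-1)\rceil$. We have $K(\mathbb P^{c-1})=\Z[t]/(t-1)^c$ with $t=[\OO(-1)]$. Its quotient by $\sigma=1+t+\cdots+t^{p-1}$ is $\Z[\zeta]/(\zeta-1)^c$, where $\zeta$ is a primitive complex $p$th root of unity. Hence
\begin{equation}\label{Eq:ideal}
\Z\cap\sigma K(\mathbb P^{c-1})=p^e\Z.
\end{equation}

Given $\g$ and $M$, choose a $c$-dimensional subspace of $\Np(\g)$ that meets $V_\g(M)$ only in $0$. Its action gives a map $\theta:M\otimes\OO\to M\otimes\OO(1)$ on $\mathbb P^{c-1}$, which acts freely on every fibre. So the kernels of the powers of $\theta$ are subbundles, and their successive quotients are $\mathcal E,\mathcal E(1),\ldots,\mathcal E(p-1)$ with $\mathcal E=\ker\theta$. Thus $\dim M=\sigma[\mathcal E(p-1)]$ in $K(\mathbb P^{c-1})$, and $p^e$ divides $\dim M$ by \eqref{Eq:ideal}.

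If $p=2$ or $c=1$, then $e=c$. In this case equality holds for the regular module of the $c$-dimensional abelian Lie algebra with zero $p$-map. Otherwise $c\ge2$ and $e<c$. By \eqref{Eq:ideal}, Proposition \ref{P:exist} applies with $d=1$ and $s=p^e$. It gives a module with $\nu_p(\dim M)=e$, and Lemma \ref{L:central} provides the Lie algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main3}]
The case $c=1$ is contained in Theorem \ref{T:main2}, so let $c\ge2$. Take $d$ to be a power of $p$ with $d\ge c$. In $K(Y)=\Z[t]/(t-1)^c$ we have
\[
t^d-1\equiv(t-1)^d=0\pmod p.
\]
So $[\HH^{-i}]=1+py_i$, where $y_i$ lies in the nilpotent ideal $(t-1)$. It follows that
\[
\sigma=p\,(1+y_1+\cdots+y_{p-1}),
\]
and the second factor is a unit. Hence $p\in\sigma K(Y)$. Proposition \ref{P:exist} gives a module with $\dim M\equiv p\pmod{p^2}$, and we conclude by Lemma \ref{L:central}.
\end{proof}

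\section{Some applications of the main results}\label{S:appl}

As with Bessenrodt's theorem, Theorem \ref{T:main1} can be read as a lower bound for the complexity. No knowledge of the module beyond its dimension is needed.

\begin{cor}\label{C:complexity}
Let $G$ satisfy the standard hypotheses. A non-zero restricted $\g$-module $M$ has complexity at least $2(N-N_0)-2\nu_p(\dim M)$. In particular, if $n=ap+b$ with $0\le b<p$, then a non-zero restricted $\mathfrak{gl}_n$-module $M$ has complexity at least
\[
n^2-b(a+1)^2-(p-b)a^2-2\nu_p(\dim M).
\]
\end{cor}

\begin{proof}
Combine Theorems \ref{T:main1} and \ref{T:standard}(iii). The restricted nullcone of $\mathfrak{gl}_n$ is the closure of the orbit of Jordan type $(p^a,b)$, which has dimension $n^2-b(a+1)^2-(p-b)a^2$.
\end{proof}

The bound is attained by induced modules. In other words, giving up the action of $G$ does not allow any smaller power of $p$.

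\begin{cor}\label{C:sharp}
Let $\lambda$ be a dominant weight such that $p^2$ divides none of the numbers $\langle\rho,\alpha^\vee\rangle$ and $\langle\lambda+\rho,\alpha^\vee\rangle$ with $\alpha>0$. Among all restricted $\g$-modules whose complexity is at most that of $H^0(\lambda)$, the least value of $\nu_p(\dim M)$ is $N_\lambda-N_0$, and it is attained by $H^0(\lambda)$.
\end{cor}

\begin{proof}
By Theorem \ref{T:standard}(iii), the variety of such a module has codimension at least $2(N_\lambda-N_0)$. So Theorem \ref{T:main1} gives the lower bound. On the other hand, $\dim H^0(\lambda)=D(\lambda+\rho)$ has valuation $N_\lambda-N_0$.
\end{proof}

The loss of a factor two, compared with finite groups, comes from varieties that contain large parts of small orbits. For a variety in general position we recover the full exponent, up to half the dimension of the nullcone.

\begin{cor}\label{C:transversal}
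Let $G$ satisfy the standard hypotheses and let $M$ be a restricted $\g$-module. Suppose that $\dim(V_\g(M)\cap\Omega)\le\dim\Omega-c$ for every non-zero orbit $\Omega$ meeting $V_\g(M)$. Then $\nu_p(\dim M)\ge\min(c,N-N_0)$.
\end{cor}

\begin{proof}
Every such orbit has dimension at most $2(N-N_0)$. So $\delta(M)\le\max(0,N-N_0-c)$, and Theorem \ref{T:main1} applies.
\end{proof}

Our last application is a statement of linear algebra. Call a square matrix of forms of one positive degree in $c$ variables \emph{free} if its value at every non-zero point of $k^c$ is nilpotent with all Jordan blocks of size $p$.

\begin{cor}\label{C:matrices}
Let $c\ge2$. The least valuation of the size of a free matrix of linear forms in $c$ variables is $\lceil c/(p-1)\rceil$. In contrast, if $d\ge c$ is a power of $p$, then there is a strictly upper triangular free matrix of forms of degree $d$ in $c$ variables whose size is not divisible by $p^2$.
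\end{cor}

\begin{proof}
A free matrix of linear forms is a map $\theta$ as in the proof of Theorem \ref{T:main2}, so the lower bound proved there applies. The matrices attaining the two values are those of $\theta$ for the modules constructed in the proofs of Theorems \ref{T:main2} and \ref{T:main3}. These modules are nilpotent, so the matrices can be put in triangular form.
\end{proof}

\section{Some further questions}\label{S:ques}

Rank varieties are also defined for modules with a non-zero $p$-character $\eta$, and Theorem \ref{T:main1} does not cover them. In the proof of Proposition \ref{P:class}, the element $x^p-x^{[p]}$ would have to be replaced by $x^p-x^{[p]}-\eta(x)^p$. This no longer kills the trivial module, and the cancellation on which the proof rests is lost.

\begin{ques}
Does Theorem \ref{T:main1} hold for modules with an arbitrary $p$-character?
\end{ques}

We also used the standard hypotheses in an essential way, through Lemmas \ref{L:weights} and \ref{L:flag}(iii).

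\begin{ques}
Does the exponent $\lceil c/2\rceil$ remain valid for simple, simply connected groups in bad characteristic?
\end{ques}

The Lie algebras of Lemma \ref{L:central} have a $p$-map designed to cut down the nullcone, and we do not know that they come from algebraic groups.

\begin{ques}
What is the optimal exponent for the Lie algebra of a connected linear algebraic group, when $p$ is large compared with the dimension of the group?
\end{ques}

Finally, Proposition \ref{P:exist} gives no control over the size of the module that it produces.

\begin{ques}
For given $p$ and $c$, what is the least dimension of a module as in Theorem \ref{T:main3}? Can such modules be written down explicitly?
\end{ques}

\end{document}
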